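\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\quasi}{{\sf K}}
\newcommand{\error}{{\sf c}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\Teich}{Teichm\"uller }

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

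\begin{document}

\title[Quasi-convexity with a polylogarithmic constant]
{Length Is Quasi-Convex Along a Teichm\"uller Segment with a Polylogarithmic Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Along a \Teich segment of length $T\geq 1$, the hyperbolic length and the square root of the extremal length of every closed curve are quasi-convex with constant $C(T+\log|\chi(S)|)^2$, where $C$ is absolute. For hyperbolic length, the square of the logarithm is optimal. We also find the order of the quasi-convexity constant of a \Teich ball of radius $r\leq g$ in genus $g$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of the constant in the quasi-convexity of length functions along \Teich geodesics. Let $S$ be a hyperbolic surface of finite type, let $N=|\chi(S)|$, and let $\calT(S)$ be its \Teich space with the \Teich metric $d_\calT$. We write $\Hyp_x(\mu)$ and $\Ext_x(\mu)$ for the hyperbolic and the extremal length of $\mu$ at $x\in\calT(S)$.

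Lenzhen and Rafi \cite{LR} proved that neither length of a measured lamination can exceed, inside a \Teich segment, a constant $\quasi(S)$ times the larger of its values at the two ends. Their argument compares the flat and hyperbolic metrics on the pieces of a thick-thin decomposition, and gives no explicit dependence on $S$. We show that, on segments of a given length, the topology enters only through $\log N$.

\begin{introthm}\label{Thm:Main}
There is an absolute constant $C$ with the following property. Let $T\geq 1$, and let $x,y,z\in\calT(S)$ lie in this order on a \Teich geodesic, with $d_\calT(x,y)\leq T$ and $d_\calT(y,z)\leq T$. Set
$$
\quasi=C\,(T+\log N)^2 .
$$
If $\mu$ is a measured lamination, or a primitive closed curve that need not be simple, then
$$
\Hyp_y(\mu)\leq \quasi\,\max\big(\Hyp_x(\mu),\Hyp_z(\mu)\big)
$$
and
$$
\Ext_y(\mu)\leq \quasi^2\max\big(\Ext_x(\mu),\Ext_z(\mu)\big).
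$$
\end{introthm}

No thickness assumption is made. Let $\quasi_{\Hyp}(S,T)$ and $\quasi_{\Ext}(S,T)$ be the best constants in these two inequalities. Both are at most $e^{2T}$, by quasiconformal distortion. The examples in \S\ref{Sec:Examples}, which use simple closed curves, bound them from below.

\begin{introthm}\label{Thm:Sharp}
If $S$ is closed of genus $g$ and $T\geq1$, then $\quasi_{\Hyp}(S,T)$ and $\quasi_{\Ext}(S,T)$ are at least an absolute multiple of
$$
\kappa(g,T)=\min\Big\{e^{2T},\ (T+\log g)\log\Big(1+\frac gT\Big)\Big\}.
$$
In particular, up to absolute factors,
$$
\quasi_{\Hyp}(S,T)\asymp\min\{e^{2T},\ \log^2 g\}\qquad\text{for } 1\leq T\leq\log g .
$$
\end{introthm}

So the trivial bound $e^{2T}$ is the truth until $T$ reaches $\log\log g$, and the constant for hyperbolic length then stays at $\log^2g$ until $T$ reaches $\log g$. Theorem~\ref{Thm:Sharp} also shows that $T$ cannot be removed from Theorem~\ref{Thm:Main}.

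Let $\error(S,r)$ be the least number such that every geodesic segment with endpoints in a ball of radius $r$ stays in the concentric ball of radius $r+\error(S,r)$.

\begin{introthm}\label{Thm:Ball}
For every $S$ and every $r\geq1$,
$$
\error(S,r)\leq 2\log(r+\log N)+C
$$
with $C$ absolute. If $S$ is closed of genus $g$ and $1\leq r\leq g$, then, up to absolute factors,
$$
1+\error(S,r)\asymp\min\{r,\ \log(r+\log g)\}.
$$
\end{introthm}

Fortier Bourque and Rafi \cite{FBR} showed that balls need not be convex, so the constant for extremal length cannot be $1$. Kim, Wan and Zhang \cite{KWZ} extended the theorem of \cite{LR} to energies of harmonic maps, with constants inherited from \cite{LR}.

Two questions are left open. When $T$ is much larger than $\log g$, our upper and lower bounds do not match; indeed, on a fixed surface the bound of \cite{LR} is better than ours for very long segments. For extremal length we only place the exponent of $\log g$ between $2$ and $4$. It is natural to ask whether $\kappa(g,T)$ is the true order in all cases.
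\medskip

The proof takes place in the universal cover. We first study a conformally long strip bounded by two leaves of the quadratic differential. Its double is an annulus. As in the work of Minsky \cite{Min92} and Rafi \cite{Raf05}, a long annulus contains a flat piece or an expanding piece. A selection argument of Wiman--Valiron type \cite{Hay} shows that a modulus of order $T+\log N$ is enough for this, provided the expanding piece is allowed to contain zeros. An expanding piece survives for time $T$ in both directions, and a flat piece survives in one direction (Proposition~\ref{Prop:Strip}).

We then consider a chain of about $(T+\log N)^2$ parallel hyperbolic geodesics. If the chain is spread out at one time and tightly packed at a later time, then most of its gaps contain horizontal leaves and are crossed by vertical ones. Since leaves of one foliation do not cross, the chain cannot return to its first state (Proposition~\ref{Prop:Chain}). This gives the statement for hyperbolic length at once. For extremal length we combine it with a formula that counts pairs of nearby lifts of the curve (Lemma~\ref{Lem:Ext}).

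\subsection{Notation}
All constants are absolute. We write $A\lesssim B$ or $A=O(B)$ if $|A|\leq CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The value of $C$ may change from line to line. Throughout,
$$\Lambda=T+\log N.$$

\section{Background}\label{Sec:Background}

\subsection{\Teich geodesics}
Let $q$ be the quadratic differential on $y$ that defines the geodesic. If $\xi+i\eta$ is a natural coordinate for $q$, then $e^t\xi+ie^{-t}\eta$ is one for $q_t$. We regard all the resulting flat, conformal and hyperbolic structures as living on the same surface, and refer to them by their \emph{time} $t\in[-T,T]$. Between times $t$ and $t'$, flat lengths change by a factor of at most $e^{|t-t'|}$. Extremal lengths, and hyperbolic lengths of closed geodesics \cite{Wol}, change by a factor of at most $e^{2|t-t'|}$.

The inequalities in Theorem~\ref{Thm:Main} are closed conditions. So in \S\S\ref{Sec:Background}--\ref{Sec:Main} we may perturb $q$ and assume that its zeros are simple, and that no horizontal or vertical segment runs from a zero to a zero.

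\subsection{Euclidean metric}
We refer to \cite{Str} for the geometry of $q$. In the universal cover $\tS$, each leaf is homeomorphic to $\R$ or to a tripod. A \emph{horizontal} or \emph{vertical arc} is a compact arc in such a leaf; it may pass through a zero. Flat geodesics in $\tS$ are unique. Hence a horizontal leaf and a vertical leaf meet at most once, and they cross there unless the point is a zero.

A \emph{quadrilateral} is a compact Jordan domain in $\tS$ with four marked boundary points. By Lebesgue's covering theorem, a continuous map from a square to a tree is constant on a continuum that joins two opposite sides. Applied to the projection to the dual tree of a foliation, this gives the following.

\begin{lemma}\label{Lem:Cross}
Every quadrilateral contains a vertical arc joining two opposite sides. The same holds for horizontal arcs.
\end{lemma}

The next lemma is a form of the estimate for expanding annuli \cite{Min92} that allows zeros inside the annulus.

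\begin{lemma}\label{Lem:Expanding}
Let $A$ be a compact annulus with smooth boundary, with the flat metric of a holomorphic quadratic differential that has no zeros on $\partial A$. Suppose that one boundary curve has length $\ell$, that the other has total geodesic curvature $\Theta>0$, and that their distance is $d$. Then
$$
\Mod(A)\geq\frac1\Theta\log\Big(1+\frac{\Theta d}{\ell}\Big).
$$
\end{lemma}

\begin{proof}
Write the differential as $f\,d\zeta^2$. The metrics $(|f|^2+\ep)^{1/4}|d\zeta|$ are smooth and nonpositively curved, and it is enough to treat these. The Fiala--Hartman inequality \cite{Fia,Har}, combined with the Gauss--Bonnet formula, says that for almost every $r<d$ the set at distance $r$ from the first boundary curve has length at most $\ell+\Theta r$. The length-area inequality gives $\Mod(A)\geq\int_0^d dr/(\ell+\Theta r)$.
\end{proof}

\subsection{Hyperbolic metric}
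Let $d_t$ be the hyperbolic distance on $\tS$ at time $t$. The circle at infinity does not depend on $t$. A \emph{line} is a pair of distinct points of this circle; at each time we identify it with the geodesic that joins them. We use two elementary facts about the orthogonal projection to a geodesic $\sigma$.
\begin{itemize}
\item[(H1)] If $\sigma$ crosses two lines that are at distance $d$, then the distance between their projections is between $d-2$ and $d$.
\item[(H2)] A geodesic segment passes within distance $1$ of every point of its projection that is at least $5$ away from both ends of that projection.
\end{itemize}

The \emph{depth} of $p\in\tS$ at time $t$ is
$$
D_t(p)=\sup_{1\neq\gamma\in\pi_1(S)}\ \log^+\frac1{\sinh\big(d_t(p,\gamma p)/2\big)} .
$$
This function is $1$--Lipschitz. By the Margulis lemma, for $\Delta$ larger than an absolute constant, each component of $\{D_t>\Delta\}$ is convex and corresponds to a primitive element $\gamma$. On this component $D_t$ is a constant minus $\log\cosh$ of the distance to the axis of $\gamma$, or a constant minus a Busemann function if $\gamma$ is parabolic.

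\begin{lemma}\label{Lem:Depth}
Let $p_t$ be the center, at time $t$, of the ideal triangle with fixed vertices $\xi_1,\xi_2,\xi_3$. Then $|D_t(p_t)-D_{t'}(p_{t'})|\leq 4T+C$.
\end{lemma}

\begin{proof}
We bound $D_{t'}(p_{t'})$ from below, and may assume that $D=D_t(p_t)>4T+C$. Let $\gamma$ realize this depth. There is an integer $n\asymp e^D$ such that, at time $t$, the isometries $\gamma^s$ with $s\in[-n,n]$ move $p_t$ by at most $1/100$. The three arcs $\{\gamma^s\xi_j:|s|\leq n\}$ are therefore disjoint. These arcs are determined by the action of $\gamma$ on the circle, so they are the same at time $t'$.

Let $n'=\lfloor e^{-4T}n\rfloor$. At time $t'$ the translation length of $\gamma^{n'}$ is at most $1$. Suppose that $\gamma^{n'}$ moved $p_{t'}$ by a large distance. Then, seen from $p_{t'}$, the fixed points of $\gamma$ would lie in a short arc, and $\gamma^{\pm n'}$ would send the rest of the circle into that arc. Two of our three arcs would then overlap. So $\gamma^{n'}$ moves $p_{t'}$ by $O(1)$, which gives $D_{t'}(p_{t'})\geq\log n'-C$.
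\end{proof}

\section{Long Strips and Long Annuli}

For a holomorphic function $f\not\equiv0$ of period $2\pi i$, let $m(s)$ be the mean of $\log|f|$ on the circle $\re\zeta=s$. By Jensen's formula, $m$ is convex and piecewise linear. Its slope $\theta(s)$ is an integer, and it jumps by the number of zeros on the circle. The topology of $S$ enters our estimates only through the following lemma.

\begin{lemma}\label{Lem:Growth}
Let $b\in\{\pi,2\pi\}$ and $R=\{|\re\zeta-s|<4,\ 0<\im\zeta<b\}$. Let $\iota\colon R\to\tS$ be a conformal embedding at time $t$ that sends the center of $R$ to a point of depth at most $\Delta$. Write $\iota^*q_t=f\,d\zeta^2$. Assume that $f$ extends holomorphically to $\{|\re\zeta-s|<4\}$ with period $2\pi i$, and that $f(\bar\zeta)=\overline{f(\zeta)}$ if $b=\pi$. Then
$$
\log|f(\zeta)|\leq m(s)+CNe^{2\Delta}\qquad\text{for }|\re\zeta-s|\leq1 .
$$
\end{lemma}

\begin{proof}
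Let $\varphi$ be the logarithm of the pointwise hyperbolic norm of $q_t$. It tends to $-\infty$ at the zeros and at the cusps, and elsewhere its hyperbolic Laplacian is $-2$. For $A<B$, integration by parts against $\min\{(\varphi-A)^+,B-A\}$ gives
\begin{equation}\label{Eq:Level}
\int_{S\cap\{A<\varphi<B\}}|\nabla\varphi|^2\leq4\pi N(B-A).
\end{equation}

Let $U$ be the closed disk of radius $1$ about the center of $R$. For $\delta\leq1/2$, let $R_\delta$ be the set of points of $R$ at distance at least $\delta$ from $\partial R$. We have $\log|f|=\varphi\circ\iota+2\log\rho$, where $\rho\,|d\zeta|$ is the pullback of the hyperbolic metric. By the Koebe distortion theorem and the Schwarz lemma, both the oscillation of $\log\rho$ on $R_\delta$ and the hyperbolic diameter of $\iota(R_\delta)$ are $O(\log\frac1\delta)$. Counting orbit points by area, we see that the projection $R_\delta\to S$ is at most $Ce^{2\Delta}\delta^{-C}$ to one.

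Let $\zeta\in R_{2\delta}$. The maximum principle gives a continuum $E\subset R_\delta$ of diameter at least $\delta$ on which $|f|\geq|f(\zeta)|$. Put $A=\max_U\varphi\circ\iota$ and $B=\min_E\varphi\circ\iota$. The paths from $E$ to $U$ in the convex set $R_\delta$ have modulus $\gtrsim\delta$. So if $B>A$, then \eqref{Eq:Level} gives
$$\delta(B-A)^2\lesssim Ne^{2\Delta}\delta^{-C}(B-A).$$
Hence the subharmonic function
$$
\psi=\frac{\log|f|-\max_U\log|f|}{Ne^{2\Delta}}
$$
is at most $C\delta^{-C}$ on $R_{2\delta}$.

Domar's theorem \cite{Dom} states that the subharmonic functions on a rectangle that lie below a fixed majorant $F(\im\zeta)$ with $\int\log^+F<\infty$ are uniformly bounded above on compact subsets. Thus $\psi\leq C$ for $|\re\zeta-s|\leq2$. Since $\psi$ vanishes at a point of $U$, its $L^1$ norm on the cylinder $|\re\zeta-s|\leq1$ is bounded. Its circular mean is convex, and is therefore bounded below at $s$.
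\end{proof}

\begin{lemma}\label{Lem:Factor}
Let $s_-+2<s_+$, and let $f$ be holomorphic of period $2\pi i$ for $s_--1\leq\re\zeta\leq s_++1$. Assume that $\log|f|\leq m(s_\pm)+n$ for $|\re\zeta-s_\pm|\leq1$. Then $|\theta|\leq n$ on $[s_-,s_+]$, and $f$ has at most $2n$ zeros $\zeta_j$ on the cylinder over this interval. On each circle $\re\zeta=s\in[s_-+1,s_+-1]$ without zeros,
$$
f(\zeta)=c\,e^{\theta(s)\zeta+E(\zeta)},\qquad |c|\,e^{\theta(s)s}=e^{m(s)},\qquad |E|\leq\err(s),
$$
where $c$ depends only on $\theta(s)$ and
$$
\err(s)=\sum_j\log\frac1{1-e^{-|s-\re\zeta_j|}}+Cn\,e^{-\dist(s,\{s_-,s_+\})}.
$$
\end{lemma}

\begin{proof}
The first two statements follow from the convexity of $m$. Write
$$f=c_0\,e^{k\zeta}\,e^{G(\zeta)}\prod_j(1-e^{\zeta-\zeta_j}),$$
where $k\in\Z$ and $G$ is periodic with mean zero. On the two circles $\re\zeta=s_\pm$, the $L^1$ norm of $\re G$ is $O(n)$. Comparing Fourier coefficients on these circles gives $|G|\lesssim n\,e^{-\dist(s,\{s_-,s_+\})}$. Finally, when $\re\zeta_j<s$, rewrite the corresponding factor as $-e^{\zeta-\zeta_j}(1-e^{\zeta_j-\zeta})$.
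\end{proof}

\subsection*{Strips between two leaves}
The next statement is the main estimate.

\begin{proposition}\label{Prop:Strip}
There is an absolute constant $B$ such that the following holds for every $\Delta\geq\Lambda$. Let $\Sigma$ be a quadrilateral with two opposite sides, called its walls, each of which is a horizontal or a vertical arc. Let $u$ be continuous on $\Sigma$, harmonic at time $t$, and equal to $0$ and to $1$ on the other two sides. Assume that
\begin{enumerate}
\item the Dirichlet energy of $u$ on $\Sigma$ at time $t$ is at most $1/(B\Delta)$;
\item $u$ varies by at most $1/10$ on every connected subset of $\Sigma\cap\{D_t>\Delta\}$;
\item either $t'>t$ and some wall is horizontal, or $t'<t$ and some wall is vertical.
\end{enumerate}
Then the family of paths in $\Sigma$ that join the walls has extremal length $O(1)$ at time $t'$.
\end{proposition}

\begin{proof}
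By symmetry, assume that $t'>t$. Uniformize $\Sigma$ at time $t$ as $[0,l]\times[0,\pi]$, with the walls at the top and bottom, and write $q_t=f\,d\zeta^2$. A natural coordinate maps each wall locally into a horizontal or vertical straight line, even at a zero. By Schwarz reflection, $f$ is real on the walls and extends holomorphically with period $2\pi i$. The resulting flat annulus is the double of $\Sigma$, and this doubling makes sense at every time.

Let $\bar u(s)$ be the mean of $u$ on the segment $\re\zeta=s$. By (1),
$$|\bar u(s)-\bar u(s')|^2\leq\frac{|s-s'|}{B\Delta}.$$
For $4\leq s\leq l-4$, the Poincar\'e inequality and the mean value property give $|u(s+i\pi/2)-\bar u(s)|\leq1/100$, if $B$ is large. The middle line therefore contains subarcs on which $u$ ranges over $[0.1,0.3]$ and over $[0.7,0.9]$. By (2), each contains a point of depth at most $\Delta$. The real parts $s_-<s_+$ of these two points satisfy $s_+-s_-\geq B\Delta/10$.

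By Lemma~\ref{Lem:Growth}, Lemma~\ref{Lem:Factor} applies with $\log n\lesssim\Delta$. Hence, by taking $B$ large, we can make $s_+-s_-$ as large a multiple of $T+\log n$ as we wish. Let $J$ be the longest of the three subintervals of $[s_-,s_+]$ on which $\theta$ is zero, positive or negative.

\subsubsection*{Case 1: $\theta=0$ on $J$}
On an interval of length $100$ in the middle of $J$ we have $\err\leq1/100$. Since $f>0$ on a horizontal wall, $f$ is within a few percent of a positive constant there. So both walls are horizontal, and they are joined by a flat rectangle that is longer than it is high. At time $t'>t$ this rectangle is longer still. Its vertical segments form a family of extremal length at most $1$.

\subsubsection*{Case 2: $\theta\neq0$ on $J$}
After rotating the rectangle by $\pi$, we may assume that $\theta\geq1$ on $J$. Let $\ep\leq1/2$ be a small absolute constant, to be fixed before $B$. Choose $s_0$ in the right half of $J$ at which $\theta(s)e^{-\ep s}$ is at least half of its supremum over that half, and put $k=\theta(s_0)$. Since $1\leq\theta\leq n$, the point $s_0$ is within $\ep^{-1}\log(2n)$ of the midpoint of $J$. Moreover,
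$$
\theta(s)\leq2k\,e^{\ep(s-s_0)}\qquad\text{for } s_0\leq s\leq s_+.
$$
This bounds the number of zeros to the right of $s_0$. There are at most $k$ zeros over the interior of $J$ to the left of $s_0$, and the remaining zeros are much farther than $\log n$ from $s_0$. Therefore
\begin{equation}\label{Eq:Err}
\int_I\err\leq Ck\quad\text{for each unit interval } I\subset[s_0-10T-1,\ s_0+\ep^{-1}+1],
\end{equation}
where $C$ does not depend on $\ep$.

Choose $s'\in[s_0-10T-1,s_0-10T]$ with $\err(s')\leq Ck$. The circle $\re\zeta=s'$ has flat length
$$\ell\leq2\pi\exp\tfrac12\big(m(s_0)-10T+Ck\big).$$
Choose a circle $\re\zeta=s''$ without zeros, where $1<s''-s_0-\ep^{-1}<2$. Its total curvature is $\Theta=\pi\theta(s'')\asymp k$. A path from one circle to the other passes over $I=[s_0+\ep^{-1},s_0+\ep^{-1}+1]$. By \eqref{Eq:Err} and Jensen's inequality, the distance between the circles is
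$$
d\geq\int_Ie^{(m-\err)/2}\geq\exp\tfrac12\big(m(s_0)+k/\ep-Ck\big).
$$
For small $\ep$ we get $d/\ell\geq e^{5T+k}$.

At time $t'$ this ratio is still at least $e^k$. The number $\Theta$ is unchanged, because it is continuous in time and lies in $\pi\Z$. By Lemma~\ref{Lem:Expanding}, the double of $\Sigma$ has modulus $\gtrsim1$ at time $t'$. Every essential closed curve in the double crosses from one wall to the other, and the conclusion follows.
\end{proof}

\subsection*{Very short curves}
Let $\gamma\in\pi_1(S)$ be primitive and hyperbolic, and let $h_t=\pi/\Hyp_t(\gamma)$. Let $\zeta_t$ be a conformal map at time $t$ from $\tS$ to $\{0<\im\zeta<h_t\}$ under which $\gamma$ becomes $\zeta\mapsto\zeta+1$. Fix an ideal point $\eta^+$ on the top side and an ideal point $\eta^-$ on the bottom side, and set
$$\tau_t=\zeta_t(\eta^+)-\zeta_t(\eta^-).$$
This number records both the modulus and the twisting. The next lemma is an additive version of estimates in \cite{Raf07,CRS}.

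\begin{lemma}\label{Lem:Thin}
Assume that $h_t$ exceeds a large absolute constant for all $t\in[-T,T]$. There is a path $\omega_t$, which is either identically zero or a geodesic in the upper half-plane, such that $\im\omega_t\leq h_t$ and $\tau_t-\omega_t$ varies by $O(NT)$ on $[-T,T]$.
\end{lemma}

\begin{proof}
If $\gamma$ is not the core of a flat cylinder, put $\omega_t=0$. Otherwise, let $v_t$ be the holonomy of the core of the maximal such cylinder, let $w_t$ be that of a fixed segment across it, and put $\omega_t=w_t/v_t$. This is a geodesic, $\im\omega_t$ is the modulus of the cylinder, and
$$\dot\omega_t=-2i\,(\im\omega_t)\,\bar v_t/v_t.$$

Write $q_t=f\,d\zeta_t^2$. By \cite{AB}, $\dot\zeta_t$ is a periodic solution of $\bar\partial\dot\zeta_t=\bar f/|f|$ whose imaginary part is constant on each side of the strip. Extend it by reflection and represent it with the kernel $\cot\pi\zeta$. Since this kernel approaches constants exponentially fast, $\dot\zeta_t$ has bounded oscillation on each side. Stokes' formula then gives
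$$
\dot\tau_t=-2i\iint_{[0,1]\times[0,h_t]}\frac{\bar f}{|f|}+O(1).
$$

Points at a fixed large Euclidean distance from the boundary of the strip have bounded depth. So Lemmas~\ref{Lem:Growth} and \ref{Lem:Factor} apply in the coordinate $-2\pi i\zeta_t$, with $n\lesssim N$, and $\int\err\lesssim N$. On a circle with $\theta\neq0$, the mean of $\bar f/|f|$ has modulus at most $\err$. Let $h'$ be the height of the band on which $\theta=0$, where $f=ce^E$. The double integral is then $h'\bar c/|c|+O(N)$.

The flat cylinder contains a round annulus of modulus $\im\omega_t-O(1)$, on which $\theta=0$. Thus $h'\geq\im\omega_t-O(1)$. Conversely, at distance $s\geq1$ from the boundary of the band we have $|E|\lesssim Ne^{-s}$. So if $h'\geq CN$, then all but height $O(N)$ of the band is foliated by closed flat geodesics, and $v_t^2/c=1+O(1/h')$. In either case $\dot\tau_t-\dot\omega_t=O(N)$.
\end{proof}

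\section{Chains of Geodesics}

\begin{definition}
A \emph{chain} of length $k$ is a sequence $\beta_0,\dots,\beta_k$ of disjoint lines with distinct endpoints, each of which separates the earlier ones from the later ones. It is \emph{spread} at time $t$ if $d_t(\beta_i,\beta_{i+1})\geq1$ for all $i$. It is \emph{tight} at time $t$ if $d_t(\beta_0,\beta_k)\leq2$.
\end{definition}

Distances along a chain are superadditive: $d_t(\beta_i,\beta_l)\geq d_t(\beta_i,\beta_j)+d_t(\beta_j,\beta_l)$ for $i<j<l$.

\begin{proposition}\label{Prop:Chain}
There is an integer $\quasi_0\lesssim\Lambda^2$ such that, for $t_1<t_2<t_3$ in $[-T,T]$, no chain of length $\quasi_0$ is
\begin{enumerate}
\item[(I)] spread at $t_2$ and tight at $t_1$ and $t_3$, or
\item[(II)] tight at $t_2$ and spread at $t_1$ and $t_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose large absolute constants $C_1\ll C_2\ll C_3$. Put $\Delta=C_2\Lambda$, $L=k=\lceil C_3\Lambda\rceil$ and $\quasi_0=k(L+3)$. Suppose that (I) or (II) holds. Passing to a subchain, we get a chain $\beta_0,\dots,\beta_k$ whose consecutive lines are at least $L+3$ apart at the spread times.

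Let $a$ be a spread time and $b$ a tight time; there are two such pairs. At time $b$, identify $\tS$ with the unit disk so that the common perpendicular of $\beta_0$ and $\beta_k$ is a real segment with midpoint $o=0$. Let $v$ be the imaginary part of this coordinate. On the two ideal arcs between $\beta_0$ and $\beta_k$ we have $|v|\geq1/\cosh1>0.6$.

Let $\sigma$ be the geodesic at time $a$ joining the ideal points $\pm1$, and let $\sigma_0$ be the part of $\sigma$ between the projections of $\beta_0$ and $\beta_k$. A perpendicular to $\sigma$ at a point of $\sigma_0$ ends at a point $\eta$ of one of those two arcs. Lemma~\ref{Lem:Depth}, applied to the triples $(-1,1,\eta)$, gives
\begin{equation}\label{Eq:Depth}
|D_a(p)-D_b(o)|\leq4T+C\qquad\text{for all }p\in\sigma_0 .
\end{equation}

\subsection*{Case 1}
Assume that $D_b(o)>C_1\Lambda$ for one of the two pairs. Then $\sigma_0$ lies in one component of the thin part; let $\gamma$ be the corresponding primitive element. Suppose that $\gamma$ is parabolic, or that $p\in\sigma_0$ is at distance more than $1$ from its axis. Moving a distance $s$ from $p$ along $\sigma_0$, in one of the two directions, then lowers the depth by $s-O(1)$. So by \eqref{Eq:Depth}, $\gamma$ is hyperbolic, and $\sigma_0$ is within $1$ of its axis except for end pieces of length $O(T)$. The axis therefore crosses $\beta_1,\dots,\beta_{k-1}$. For $C_1$ large, every $h_t$ is at least $10$ and at least ten times the error in Lemma~\ref{Lem:Thin}.

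Write $h_j,\tau_j,\omega_j$ for the values at time $t_j$. Let $P_{i,j}\subset\R$ be the interval between the real parts of the endpoints of $\beta_i$ in the coordinate $\zeta_{t_j}$. It is the projection of $\beta_i$ to the axis, on which hyperbolic length is $\pi/h_j$ times Euclidean length. Put
$$G_j=\min P_{k-1,j}-\max P_{1,j}.$$
On each side of the strip, the change of coordinate between two times commutes with the unit translation. So it differs from a translation by less than $1$, and
\begin{equation}\label{Eq:Shift}
|G_j-G_{j'}|\leq|\tau_j-\tau_{j'}|+2,\qquad
|P_{i,1}|+|P_{i,3}|\geq|\re(\tau_1-\tau_3)|-2 .
\end{equation}
By (H1), $G_j\leq h_j$ at a tight time, while at a spread time consecutive intervals are at least $Lh_j/\pi$ apart.

Suppose that (I) holds. In one of its two directions, a geodesic through $\omega_2$ stays within Euclidean distance $\sqrt2\,\im\omega_2$ of $\omega_2$. So $|\tau_j-\tau_2|\leq2h_2$ for $j=1$ or $j=3$. Then $G_j\leq h_j\leq3h_2$, and $G_2\leq6h_2$ by \eqref{Eq:Shift}. This contradicts $G_2\geq Lh_2/\pi$.

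Suppose that (II) holds, and let $W=h_1+h_3+|\re(\tau_1-\tau_3)|$. Since $\omega_2$ lies between $\omega_1$ and $\omega_3$ on a geodesic, its Euclidean distance to each of them is at most $|\omega_1-\omega_3|$. Hence $|\tau_2-\tau_1|$, $|\tau_2-\tau_3|$ and $h_2$ are $O(W)$. The first inequality in \eqref{Eq:Shift} gives $G_1+G_3\leq CW$. The second gives $G_1+G_3\geq(k-3)(W-2)$, a contradiction.

\subsection*{Case 2}
Assume that $D_b(o)\leq C_1\Lambda$ for both pairs. Fix a pair. By (H1), for each $i$ there is a closed region $\Omega_i$ that lies strictly between $\beta_i$ and $\beta_{i+1}$ at time $a$ and is bounded by two perpendiculars to $\sigma_0$ at distance $L$. We call it a \emph{column}. At time $a$ it is conformal to $[0,L]\times(0,\pi)$, and the first coordinate is the projection to $\sigma$. An arc \emph{crosses} $\Omega_i$ if it meets both perpendiculars. The three \emph{rows} are the sets $\{|v-j/3|\leq1/10\}$, for $j=-1,0,1$.

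The choice of $C_2$ will ensure hypothesis (2) of Proposition~\ref{Prop:Strip}. Indeed, each component of $\{D_b>\Delta\}$ is convex and far from $o$, so $v$ varies by at most $1/100$ on it. Each component of $\{D_a>\Delta\}$ is convex and, by \eqref{Eq:Depth}, at distance more than $1$ from $\sigma_0$. By (H2), its intersection with a column has a projection of length at most $10$.

\medskip\noindent\emph{Claim.}
Suppose that $a<b$, and realize the $\beta_i$ at time $a$. For all but $O(\Delta)$ indices $i$:
\begin{enumerate}
\item[(i)] each row contains a vertical arc from $\beta_{i-2}$ to $\beta_{i+3}$;
\item[(ii)] no horizontal arc crosses $\Omega_i$.
\end{enumerate}
If $a>b$, the same holds with ``horizontal'' and ``vertical'' exchanged.
\medskip

To prove (i), fix a row. Choose successively subarcs $c_i\subset\beta_i$ that cut the row from bottom to top, so that $c_0,\dots,c_k$ appear in this order along the row. Suppose that (i) fails at $i$ in this row. By Lemma~\ref{Lem:Cross}, the quadrilateral between $c_{i-2}$ and $c_{i+3}$ contains a vertical arc that cuts the row from bottom to top.

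Suppose that this happens for $n+1$ indices that differ pairwise by at least $6$. The vertical arcs bound $n$ quadrilaterals with disjoint interiors. One of them, $\Sigma$, has Euclidean area at most $\pi/n$ in the disk. If $n\geq25\pi B\Delta$, then Proposition~\ref{Prop:Strip} applies to $\Sigma$, with $t=b$, $t'=a$, and $u$ equal to $5v$ plus a constant. So the paths that join the walls of $\Sigma$ have extremal length $O(1)$ at time $a$. But they all cross one and the same column, so this extremal length is at least $L/\pi$. This contradiction proves (i).

To prove (ii), let $\ep_0$ be a small absolute constant. Discard the indices at which (i) fails, and the $O(1)$ indices for which $\Omega_i$ has Euclidean area more than $\ep_0$ in the disk. Suppose that a horizontal arc $H$ crosses $\Omega_i$. It meets each of the three vertical arcs given by (i) at most once. So there is a subcolumn of length $L/5$ that is cut by four disjoint subarcs, one from each of these four arcs. Two of the vertical subarcs lie on the same side of the horizontal one. Let $\Sigma$ be the part of the subcolumn between the horizontal subarc and the farther of these two.

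Proposition~\ref{Prop:Strip} applies to $\Sigma$, with $t=a$, $t'=b$, and $u$ the rescaled projection to $\sigma$, whose energy is at most $5\pi/L$. So the paths that join the walls have extremal length $O(1)$ at time $b$. But each of them meets two rows, and thus has Euclidean length at least $1/10$. Their extremal length is therefore at least $1/(100\ep_0)$. This contradiction proves the claim.
\medskip

Since $k\gg\Delta$, there is an $i$ such that the claim holds at $i-2,\dots,i+2$ for both pairs.

Suppose that (I) holds. Part (i) for the pair $(t_2,t_1)$ gives a horizontal arc from $\beta_{i-2}$ to $\beta_{i+3}$, these lines being realized at time $t_2$. This contradicts part (ii) for the pair $(t_2,t_3)$.

Suppose that (II) holds. Let $\Omega_j$ be the columns of the pair $(t_1,t_2)$ and $\Omega_j'$ those of $(t_3,t_2)$. Let $V$ be a vertical arc given by (i) for $(t_1,t_2)$, and let $j$ range over $i\pm1,i\pm2$. The columns $\Omega_j$ and $\Omega_i'$ have no common ideal point. Hence the set $Z=V\cup\bigcup_j(\Omega_j\cap\Omega_i')$ is compact.

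Apply Lemma~\ref{Lem:Cross} to the rectangles $[0,L]\times[\delta,\pi-\delta]$ in these five columns. By (ii), we get horizontal arcs $H_j\subset\Omega_j$ and a vertical arc $V'\subset\Omega_i'$, all running from bottom to top. Extend each of them within its column to the circle at infinity, and call the results $\hat H_j$ and $\hat V'$. For small $\delta$, the added pieces and their endpoints avoid $Z$.

The two ends of $\hat H_j$ lie on one side of $\hat V'$, and the side depends on the sign of $j-i$. The intersection $\hat H_j\cap\hat V'=H_j\cap V'$ has at most one point. Such a point cannot be a crossing, so it is a zero. Since $V'$ contains at most one zero, it meets at most one $H_j$. The arc $V$ meets every $\hat H_j$, so it has points strictly on both sides of $\hat V'$. It can meet $\hat V'$ only in the interior of $V'$. Thus the leaf containing $V'$ branches off $V'$ on both sides. This is impossible for a copy of $\R$ or a tripod.
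\end{proof}

\begin{corollary}\label{Cor:Lines}
For disjoint lines $\beta,\beta'$ and times $t_1<t_2<t_3$ in $[-T,T]$,
$$
d_{t_2}(\beta,\beta')\leq\quasi_0\big(1+d_{t_1}(\beta,\beta')+d_{t_3}(\beta,\beta')\big).
$$
\end{corollary}

\begin{proof}
At time $t_2$, erect perpendiculars at unit spacing along the shortest segment from $\beta$ to $\beta'$. They form $\lfloor d_{t_2}(\beta,\beta')/\quasi_0\rfloor$ consecutive spread chains of length $\quasi_0$. Each fails to be tight at $t_1$ or at $t_3$. Now use superadditivity.
\end{proof}

\section{The Main Theorem}\label{Sec:Main}

We first estimate extremal length. Minsky \cite{Min96} did this for simple curves using the thick-thin decomposition, with constants depending on $S$. We need absolute constants. Fix a hyperbolic structure and a primitive closed geodesic $\alpha$. Recall that $\Ext(\alpha)=\sup_\rho\ell_\rho(\alpha)^2/\Area(\rho)$, where $\rho$ is a conformal metric and $\ell_\rho(\alpha)$ is the infimal length in the free homotopy class. Let $n_r(p)$ be the number of lifts of $\alpha$ that pass within distance $r$ of $p\in\tS$. This function descends to $S$.

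\begin{lemma}\label{Lem:Ext}
With $dA$ and $ds$ denoting hyperbolic area and length,
$$
\Ext(\alpha)\asymp\int_Sn_{1/2}^2\,dA\asymp\int_\alpha n_2\,ds .
$$
\end{lemma}

\begin{proof}
Call the two integrals $I_1$ and $I_2$. We describe conformal metrics by their densities with respect to the hyperbolic metric. Averaging over the curves equidistant from $\alpha$, at signed distances in $[-\frac12,\frac12]$, gives $\ell_\rho(\alpha)\leq\int_S\rho\,n_{1/2}\,dA$. So $\Ext(\alpha)\leq I_1$ by the Cauchy--Schwarz inequality. The same coordinates around $\alpha$ give $I_1\lesssim I_2$.

For the remaining inequality, let $\rho(p)$ be the supremum of $n_2(p')\,e^{-d(p,p')}$ over all points $p'$ on lifts of $\alpha$. At distance $d$ from a geodesic, the projection to it contracts lengths by a factor of at least $\cosh d$. Hence $\ell_\rho(\alpha)\geq I_2/2$. On the other hand,
$$
\rho(p)^2\lesssim\int_\tS n_3(p')^2e^{-2d(p,p')}\,dA(p')
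\qquad\text{and}\qquad
n_3(p)\lesssim\int_{d(p,\cdot)\leq4}n_{1/2}\,dA .
$$
Since $e^{-2d}$ is integrable on the hyperbolic plane, $\Area(\rho)\lesssim I_1\lesssim I_2$. Therefore $I_2\lesssim\Ext(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Weighted simple closed curves are dense among measured laminations, and both lengths are continuous and homogeneous (see \cite{Ker} for extremal length). So we may assume that $\mu$ is a primitive closed geodesic $\alpha$. We may also assume that $x,y,z$ are distinct, and we use these letters for the corresponding times.

\subsubsection*{Hyperbolic length}
Let $\gamma\in\pi_1(S)$ represent $\alpha$, and let $\beta$ be perpendicular to its axis at time $y$. Then $d_t(\beta,\gamma^n\beta)\leq n\Hyp_t(\alpha)$ at every time, with equality at $y$. Apply Corollary~\ref{Cor:Lines} and let $n\to\infty$ to get
\begin{equation}\label{Eq:Hyp}
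\Hyp_y(\alpha)\leq\quasi_0\big(\Hyp_x(\alpha)+\Hyp_z(\alpha)\big).
\end{equation}

\subsubsection*{Extremal length}
For distinct lifts $\beta,\beta'$ of $\alpha$, let $\lambda_t(\beta,\beta')$ be the length at time $t$ of the part of $\beta$ within distance $2$ of $\beta'$. Put $\lambda_t(\beta,\beta)=\Hyp_t(\alpha)$. Lemma~\ref{Lem:Ext} says that
\begin{equation}\label{Eq:Pairs}
\Ext_t(\alpha)\asymp\sum\lambda_t(\beta,\beta'),
\end{equation}
where the sum runs over the $\pi_1(S)$--orbits of ordered pairs of lifts.

Call a pair \emph{near} if $d_x(\beta,\beta')\leq1$ or $d_z(\beta,\beta')\leq1$. We claim that every near pair satisfies
\begin{equation}\label{Eq:Near}
\lambda_y\lesssim\quasi_0(\lambda_x+\lambda_z).
\end{equation}
For $\beta=\beta'$ this is \eqref{Eq:Hyp}. Otherwise $\lambda_x+\lambda_z\geq2$, so we may assume that $\lambda_y>6$. At time $y$ there are two perpendiculars $c,c'$ to $\beta$, at distance $\lambda_y-6$, that also cross $\beta'$. Both lifts cross $c$ and $c'$ at every time. So (H2) gives $\lambda_t\geq d_t(c,c')-C$, and \eqref{Eq:Near} follows from Corollary~\ref{Cor:Lines}.

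Now work at time $y$ and consider the $n_{1/2}(p)$ lifts within distance $1/2$ of a point $p$. Take a subset of them in which no two are near. These lifts are disjoint. Seen from $p$, each side of each of them subtends an angle greater than $2\pi/3$. So among any three, one separates the other two, and the subset is a chain. It is tight at $y$ and spread at $x$ and $z$. By Proposition~\ref{Prop:Chain}, it has at most $\quasi_0$ elements.

By Tur\'an's theorem, at least $n_{1/2}(p)^2/\quasi_0$ of the ordered pairs of lifts within $1/2$ of $p$ are near, counting the diagonal pairs. A given orbit of pairs is counted in this way on a set of area $O(\lambda_y)$. Integrating over $p\in S$ and using Lemma~\ref{Lem:Ext}, \eqref{Eq:Near} and \eqref{Eq:Pairs}, we obtain
$$
\Ext_y(\alpha)\lesssim\quasi_0\sum_{\text{near}}\lambda_y
\lesssim\quasi_0^2\big(\Ext_x(\alpha)+\Ext_z(\alpha)\big).
$$
Since $\quasi_0\lesssim\Lambda^2$, this proves the theorem.
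\end{proof}

\section{Quasi-Convexity of a Ball of Given Radius}\label{Sec:Ball}

\begin{theorem}\label{Thm:BallUpper}
For $r\geq1$ we have $\error(S,r)\leq\min\{r,\ 2\log(r+\log N)+C\}$.
\end{theorem}

\begin{proof}
Let $x$ and $z$ be within distance $r$ of $w$, and let $y\in[x,z]$. The point $y$ is within $r$ of $x$ or of $z$, which gives the first bound. Kerckhoff's formula \cite{Ker} states that $e^{2d_\calT(w,y)}=\sup_\mu\Ext_y(\mu)/\Ext_w(\mu)$, the supremum being over simple closed curves. Theorem~\ref{Thm:Main} with $T=2r$ therefore gives $d_\calT(w,y)\leq r+\log\quasi$.
\end{proof}

The lower bound in Theorem~\ref{Thm:Ball} is proved at the end of the next section.

\section{Examples}\label{Sec:Examples}

The examples of \cite{LR,FBR} are glued from flat pieces that matter at different times. Ours follow this idea, but use many zeros. A \emph{rectilinear annulus} is an annulus glued from finitely many Euclidean rectangles by maps $\zeta\mapsto\pm\zeta+c$, whose boundary consists of horizontal and vertical segments and whose interior cone angles are at least $2\pi$. We write $\Mod_t$ for its modulus at time $t$.

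\begin{lemma}\label{Lem:Close}
Let $A$ be a rectilinear annulus with at most $g-2$ corners. Let $n$ be even, with $4\leq n\leq g$. Suppose that $\Mod_0(A)\leq1/n$ and $\Mod_{\pm T}(A)\geq M$. Then $\quasi_{\Hyp}(S,T)\gtrsim nM$ and $\quasi_{\Ext}(S,T)\gtrsim nM$ for the closed surface $S$ of genus $g$.
\end{lemma}

\begin{proof}
At time $0$, the double of $A$ is conformal to the torus $Y=\R/l\Z\times\R/2\Z$, with $l\geq n$. It carries a quadratic differential whose poles are simple and lie at corners. Choose $2g-2$ points of $\partial A$, including all corners and $n$ equally spaced points on one boundary circle. Let $S\to Y$ be a double cover, branched at these points, to which $A$ lifts. The differential pulls back to a holomorphic one, and so defines a \Teich geodesic. Let $\alpha$ be a lift of the core of $A$.

At times $\pm T$ we have $\Ext(\alpha)\leq1/M$, and $\Hyp(\alpha)\leq\pi/M$ by the Schwarz lemma. At time $0$, the pullback of the Euclidean metric of $Y$ gives $\Ext(\alpha)\geq l/4\geq n/4$.

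Give $Y$ the hyperbolic metric with cone angle $\pi$ at the $n$ equally spaced points. By the Schwarz lemma, $S\to Y$ does not increase lengths. The $n$ circles midway between the cone points are geodesics, by symmetry. They are cores of annuli of modulus at least $1/2$, so they have bounded length. By the collar lemma, applied in a double cover, they have disjoint collars of definite width. The image of $\alpha$ crosses each collar. Hence $\Hyp(\alpha)\gtrsim n$ at time $0$.
\end{proof}

\subsection*{Combs}
Call a family of disjoint paths, parametrized by an interval, \emph{bounded} if for every conformal metric their average length is $O(\sqrt{\text{area of their union}})$. Parallel segments across a flat rectangle form a bounded family if they are no longer than the rectangle is wide. Suppose that $k$ bounded families sweep out disjoint regions and are joined end to end, with parameters matched affinely. By the Cauchy--Schwarz inequality, the resulting family has extremal length $O(k)$.

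Take a finite sequence of \emph{edges}, each horizontal or vertical and of length at most $1$, indexed by consecutive unit intervals of $\R$. Erect a perpendicular half-strip on each edge. Between consecutive half-strips glue a half-plane if their edges are parallel, and a quadrant otherwise. Glue one more quadrant after the last half-strip. We call the result a \emph{comb}, and the union of the edges its \emph{base}. If all vertical lengths are scaled by a factor less than $1$, a comb remains a comb and its horizontal edges are unchanged.

Let $r$ be the distance to the base. Extend the linear coordinate $\xi$ of an edge to its half-strip and the following sector, proportionally to length along the level curves of $r$. There the metric is uniformly bi-Lipschitz to $dr^2+(\delta+r)^2d\xi^2$, where $\delta$ is the length of the edge. The \emph{arch} $U_s$ goes from $(\xi,r)=(-s,0)$ up to $(-s,e^s)$, across to $(s,e^s)$, and down to $(s,0)$.

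\begin{lemma}\label{Lem:Comb}
Let $R\geq1$, and suppose that the edges over $\pm[R,2R]$ have length at least $e^{-CR}$. Then the arches $U_s$, $s\in[R,2R]$, form a bounded family.
\end{lemma}

\begin{proof}
Let $X$ be their union, and let $\rho$ be a density with respect to the flat metric. Then
$$\int_R^{2R}\ell_\rho(U_s)\,ds\lesssim\iint_X\rho\,d\xi\,dr
\lesssim\Area_\rho(X)^{1/2}\Big(\iint_X\frac{d\xi\,dr}{\delta+r}\Big)^{1/2}.$$
The last integral is $O(R^2)$.
\end{proof}

In both examples we truncate every half-strip to a rectangle and every quadrant to a square. We do this so far from the base that all the arches we use are retained.

\begin{example}[The ratio $k^2$ in time $\log k$]\label{Ex:Short}
Let $k\geq2$ and $e^T\geq k$. Let $F$ be a flat cylinder with horizontal circumference $k^2$ and height $1$. Divide its top boundary into segments $B_j$, $j\in\Z/k\Z$, of length $k$. For each $j$, take a rectangle $P_j$ of width $1$ and height $k$, and a comb $Q_j$ with the following edges. Put $I_0=[0,1]$ and $I_i=[2^{i-1},2^i]$ for $1\leq i<2k$. The edges over any one of the intervals $\pm I_i$ have equal lengths.
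\begin{itemize}
\item For $i<k$, the edges over $I_i$ are horizontal, those over $-I_i$ are vertical, and each of the two groups has total length $1$.
\item For $i\geq k$, the edges over $\pm I_i$ are horizontal, and each of the two groups has total length $1/k$.
\end{itemize}
Starting from $\xi=0$, glue the negative half of the base of $Q_j$ along one long side of $P_j$, which we call its inner side, and then along the following short side. Glue the positive half along $B_j$, and then along the free short side of $P_{j+1}$, starting at its inner corner. Topologically, $Q_j$ is an L--shaped region that separates $P_j$ first from $F$ and then from $P_{j+1}$. The result is a rectilinear annulus $A$ with $O(k4^k)$ corners.

At time $0$, fix $j$ and $1\leq i<k$. Cross $P_j$ horizontally, follow an arch $U_s$ with $s\in I_i$, and cross $F$ vertically. This joins the two boundary curves of $A$ by three bounded families. The $k(k-1)$ choices sweep out disjoint regions, so $\Mod_0(A)\lesssim1/k^2$.

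At time $T$, rescale so that horizontal lengths are unchanged. Then $P_j$ has height at most $1/k$. Fix $i\geq k$. Cross $P_1$ vertically, follow an arch $U_s$ with $s\in I_i$ to $P_2$, and continue in this way around $A$. We get essential closed curves made of $2k$ bounded families. The $k$ choices of $i$ sweep out disjoint regions, so $\Mod_T(A)\gtrsim1$.

At time $-T$, the cylinder $F$ has modulus $e^{2T}/k^2\geq1$.
\end{example}

\begin{example}[The ratio $kJ$ in time $k$]\label{Ex:Long}
Let $k\geq2$, $1\leq J\lesssim k$, $\ep=e^{-k}$ and $e^{2T}\geq2Je^k$. Let $F=\R/2\Z\times[0,\ep]$. Glue a rectangle $P$ of height $1$ above $F$ along $[-\ep,1+\ep]$, and another one below $F$ along $[1-\ep,2+\ep]$. To the free horizontal side of each, glue a comb with horizontal edges indexed by $[-2^Jk,2^Jk]$. The edges over $[-k,k]$ have total length $1-2\ep$. For $1\leq i\leq J$, the edges over each of $\pm[2^{i-1}k,2^ik]$ are equal and have total length $2\ep/J$. This gives a rectilinear annulus $A$ with $O(2^Jk)$ corners.

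At time $0$, for each $s\in(\ep,1/2)$, start on the left side of $P$ at height $s$. Go horizontally to the abscissa $s$, and then down to the bottom of $F$. These disjoint paths join the boundary curves of $A$ and have length $O(s)$. Integrating $ds/s$ gives $\Mod_0(A)\lesssim1/k$.

At time $T$, rescale as before. For $|s|<\ep$, the vertical segments at the abscissas $s$ and $1-s$ run from one comb to the other and have length at most $2\ep/J$. Together with one arch in each comb, they form an essential closed curve. As $s$ ranges over one of $J$ equal subintervals of $(-\ep,\ep)$, these curves consist of four bounded families. So $\Mod_T(A)\gtrsim J$.

At time $-T$, the cylinder $F$ has modulus $e^{2T}\ep/2\geq J$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{Thm:Sharp}]
Both best constants are at least $1$, so we may assume that $\kappa(g,T)$ is large. Then $g$ and $T$ are large too. Let $c>0$ be a small absolute constant. If $T\leq\log g$, use Example~\ref{Ex:Short} with
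$$k=\lfloor\min\{e^T,c\log g\}\rfloor.$$
If $T>\log g$, use Example~\ref{Ex:Long} with
$$k=\lfloor\min\{T,cg\}\rfloor\qquad\text{and}\qquad J=\lfloor\log_2(2cg/k)\rfloor.$$
Lemma~\ref{Lem:Close} applies with $n\asymp k^2$ and $M\asymp1$ in the first case, and with $n\asymp k$ and $M\asymp J$ in the second. In both cases $nM\gtrsim\kappa(g,T)$. For $T\leq\log g$, the matching upper bound follows from Theorem~\ref{Thm:Main} and the trivial bound $e^{2T}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Ball}]
The upper bounds are Theorem~\ref{Thm:BallUpper}. For the lower bound, let $C_0$ be a large absolute constant and put $T=r/C_0$. We may assume that $T\geq1$ and that $\kappa(g,T)$ is large. Take $A$, $n$, $M$ and $\alpha$ as in the last proof, and let $x,y,z$ be the points at times $-T,0,T$. Write $A_t$ for $A$ at time $t$, and note that $1\lesssim M\leq\Mod(A_{\pm T})\leq e^{2T}$.

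Uniformize $A_0$ as a straight cylinder, and stretch it along its axis to a cylinder $A_*$ of modulus $e^{2r}M$. Replacing each lift of $A_0$ in $y$ by $A_*$ gives a point $w\in\calT(S)$. Comparing the extremal lengths of $\alpha$, we get
$$d_\calT(w,y)\geq r+\tfrac12\log(nM/4).$$

We claim that $d_\calT(w,x)$ and $d_\calT(w,z)$ are at most $r+C$. It is enough to find a map $A_{\pm T}\to A_*$ of dilatation $O(e^{2r})$ that is homotopic to the identity relative to $\partial A$. In angular coordinates, the required boundary values are those of the $e^{2T}$--quasiconformal map $A_{\pm T}\to A_0$.

By repeated reflection, each boundary map extends to an $e^{2T}$--quasiconformal self-map of the unit disk fixing $0$. This is a composition of $O(T)$ such maps of dilatation at most $2$. Each factor can be changed to be the identity on $\{|\zeta|\leq1/2\}$, with the same boundary values and with bounded dilatation. In this way we map each outer third of $A_{\pm T}$ onto a collar of fixed modulus in $A_*$, with dilatation $e^{O(T)}$, by a map that is a rotation on the inner circle.

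Map the middle third affinely onto the rest of $A_*$, with the shear needed to correct the homotopy class. All the maps involved twist by at most $e^{O(T)}$, which is less than $e^{2r}M$ when $C_0$ is large. So the affine map has dilatation $O(e^{2r})$, and the claim is proved.

Thus $\error(S,r+C)\geq\frac12\log\kappa(g,r/C_0)-O(1)$. For $T\leq g$ we have $\kappa(g,T)\gtrsim\min\{e^{2T},T+\log g\}$, and the theorem follows.
\end{proof}

\end{document}
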